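# Limit shapes and exact growth of the free boundary for sublinear absorption with drift in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $Lw=\Lambda w^p$, $0<p<1$, outside an arbitrary smooth obstacle, with Neumann or Dirichlet data of size $h\to\infty$. Pinsky estimated the radius of the free boundary up to multiplicative constants. We determine its exact asymptotics and its limit shape for non-radial operators with outward, inward or weak drift. We also prove his existence conjecture, dispense with his star-shapedness assumption, and correct several of the rates he stated.

## 1. The problem and previous results

Let $d\ge2$, and let $D\ni0$ be a bounded open set with smooth boundary such that $\Omega=\mathbb R^d\setminus\bar D$ is connected. Let $\mathbf n$ be the unit normal pointing into $\Omega$, and put $\Omega_R=\Omega\cap B_R$. Write
$$L=\sum a_{ij}\partial_{ij}-b\cdot\nabla,\qquad \Gamma(f)=a\nabla f\cdot\nabla f,\qquad q=1-p\in(0,1).$$
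Here $a$ is symmetric positive definite, $\Lambda>0$, and $a,b,\Lambda$ are smooth on $\bar\Omega$. For a smooth $g>0$ on $\partial D$ and $h>0$, consider
$$Lw=\Lambda w^p\ \text{ in }\Omega,\qquad \mathcal Bw=hg\ \text{ on }\partial D,\qquad w\ge0. \tag{1}$$
The boundary operator is $\mathcal Bw=-\partial_{\mathbf n}w$ (Neumann) or $\mathcal Bw=w$ (Dirichlet).

The *minimal solution* $w_h$ is the increasing limit of the solutions $w_{h,n}$ in $\Omega_n$ that vanish on $\partial B_n$. When the boundary condition matters, we write $u_h$ (Neumann) or $v_h$ (Dirichlet). Set
$$M=\max w_h,\quad P_h=\bar D\cup\{w_h>0\},\quad r^-=\inf_{x\notin P_h}|x|,\quad r^+=\sup_{x\in P_h}|x|.$$

The best previous results I know of are those of Pinsky [P]; statements and numbering refer to the arXiv version. For radial operators $A\partial_r^2-B\partial_r$ with $A\asymp1$ and $\Lambda\asymp r^{-j}$, his Theorems 3–5 state the following orders for the radius, where $m>-1$.

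| Drift | Neumann | Dirichlet |
|---|---|---|
| $B\asymp r^m$, $0\le m+j<1$ | $h^{q/(p(1-m-j))}$ | $h^{q/(1-m-j)}$ |
| $B\asymp r^m$, $m+j<0$ | $h^{q/(p-m-j)}$ (†) | $h^{q/(1-m-j)}$ |
| $-B\asymp r^m$ | $(\log h)^{1/(m+1)}$ | $(\log h)^{1/(m+1)}$ |
| $A=A_0$, $B=-B_0/r$, $j=0$ | $h^{q/(1+p+qB_0/A_0)}$ | $h^{q/2}$ (†) |

The entries marked (†) need correction; see Section 7. His Theorems 6–7 transfer these bounds to non-radial problems, assuming in the Neumann case that $D$ is star-shaped. He conjectures that:

1. $u_h$ exists for all coefficients;
2. star-shapedness is unnecessary;
3. for strong inward drift, the Dirichlet radius grows faster than the Neumann radius.

We replace orders of growth by asymptotic equalities and limit shapes. Theorem 1 proves the first conjecture. Theorems 2–4 need no geometric condition on $D$. Theorem 3 disproves the third conjecture.

## 2. Results

Asymptotic conditions on coefficients refer to $|x|\to\infty$, and conclusions refer to $h\to\infty$. Positive constants $c,C$ are independent of $h$ and may change from line to line. Coefficients with subscript $\infty$ are smooth on $\mathbb R^d\setminus\{0\}$.

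For a bounded open set $K$, we write $P_h/\rho\to K$ if every compact subset of $K$ eventually lies in $P_h/\rho$, and every neighbourhood of $\bar K$ eventually contains $P_h/\rho$. The rescaled free boundary then eventually lies in every neighbourhood of $\partial K$.

**Theorem 1 (no assumptions at infinity).** The minimal solution exists for every $h>0$. For large $h$,
$$ch\le M\le Ch^{1/p},\qquad w_h\ge c_RM\ \text{ on }\bar\Omega_R\ \text{ for each fixed }R.$$
In particular, $v_{cM}\le u_h\le v_{CM}$ with $M=\max u_h$.

Lemma 7 below provides a Radon measure $\mu\ge0$ on $\bar\Omega$ and a probability measure $\sigma$ on $\partial D$ such that
$$\int L\varphi\,d\mu=\int\mathcal B\varphi\,d\sigma\qquad\text{for all }\varphi\in C_c^2(\bar\Omega). \tag{2}$$
Fix any such pair and put $\bar g=\int g\,d\sigma$. For example, for $L=\Delta-\nabla V\cdot\nabla$ with the Neumann condition, one may take a multiple of $(e^{-V}dx,\ e^{-V}dS)$.

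In Theorems 2–4 we assume $cI\le a\le CI$.

**Theorem 2 (outward drift).** Let $x\cdot b\asymp|x|^{m+1}$ with $m>-1$, let $\Lambda\asymp|x|^{-j}$, and put $\kappa=1-m-j$.

(a) If $\kappa>0$, then $r^\pm\asymp M^{q/\kappa}$. If $\kappa=0$, then $\log r^\pm\asymp M^q$. If $\kappa<0$, then $P_h=\mathbb R^d$ for large $h$.

(b) In the Dirichlet case $M=h\max g$. In the Neumann case with $\kappa\ge0$, we have $0<\int\Lambda\,d\mu<\infty$ and
$$M\sim\Big(h\bar g\Big/\int\Lambda\,d\mu\Big)^{1/p}.$$

(c) Suppose $\kappa>0$, $b=b_\infty+o(|x|^m)$ and $\Lambda\sim\Lambda_\infty$, with $b_\infty,\Lambda_\infty$ homogeneous of degrees $m,-j$. In the Dirichlet case suppose that $g$ is constant. Let $T_\infty(x)=\int\Lambda_\infty(X_t)\,dt$, integrated along the trajectory of $\dot X=-b_\infty(X)$ from $x$ to the origin. Then
$$P_h/M^{q/\kappa}\to\{qT_\infty<1\}.$$

**Theorem 3 (inward drift).** Let $-x\cdot b\asymp|x|^{m+1}$ with $m>-1$, and let $\log\Lambda=o(|x|^{m+1})$. Put $\rho=(\log h)^{1/(m+1)}$. For both boundary conditions:

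(a) $M\asymp h$ and $r^\pm\asymp\rho$.

(b) Suppose $a=a_\infty+o(1)$ and $b=b_\infty+o(|x|^m)$, with $a_\infty,b_\infty$ homogeneous of degrees $0,m$. Then $P_h/\rho\to\{S<1\}$, where
$$S(x)=\inf_\gamma\frac12\int_0^1\Big(\|\dot\gamma\|\,\|b_\infty(\gamma)\|-\langle\dot\gamma,b_\infty(\gamma)\rangle\Big)dt .$$
The norm and inner product are those of $a_\infty(\gamma)^{-1}$. The infimum is over Lipschitz paths from $0$ to $x$ that do not return to $0$.

Thus the inward limit shape is a sublevel set of the Freidlin–Wentzell quasipotential. It does not depend on $p$, $\Lambda$, $D$, $g$ or the boundary condition. In particular, the ratio of the Dirichlet and Neumann radii tends to $1$.

For weak drift, of any direction, assume that for some $\delta>0$
$$|a-a_\infty|+|x|\,|b-b_\infty|=O(|x|^{-\delta}), \tag{3}$$
with $a_\infty,b_\infty$ homogeneous of degrees $0,-1$. Drifts of order $|x|^m$ with $m<-1$ are included, with $b_\infty=0$.

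Let $L_\infty,\Gamma_\infty$ be the corresponding operators. Lemma 9 shows that there is a unique real $\alpha$ for which
$$L_\infty y=\alpha\,\Gamma_\infty(y)\quad\text{has a smooth solution}\quad y=\log|x|+\chi(x/|x|). \tag{4}$$
For the Laplacian $\alpha=d-2$. For the last row of the table $\alpha=B_0/A_0-1$. Put $\alpha^+=\max(\alpha,0)$ and $I_\lambda(r)=\int_1^rt^{\lambda-1}dt$.

**Theorem 4 (weak drift).** Assume (3) and $\Lambda\asymp|x|^{-j}$. Put $k=2-j$ and $s=k/q$, and suppose $s+\alpha^+>0$, which holds whenever $j<2$. Define
$$\Psi(r)=r^sI_\alpha(r)\quad\text{(Dirichlet)},\qquad \Psi(r)=r^{ps}I_{\alpha+k}(r)\quad\text{(Neumann)}.$$

(a) $P_h$ is bounded, $r^-\asymp r^+$, and $\Psi(r^+)\asymp h$.

(b) Suppose $\Lambda\sim\Lambda_\infty$, homogeneous of degree $-j$. There is exactly one solution $U\ge0$ of $L_\infty U=\Lambda_\infty U^p$ in $\mathbb R^d\setminus\{0\}$ with $\sup\{|x|:U(x)>0\}=1$. For a constant $C_*>0$ independent of $g$,
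$$P_h/r^+\to\{U>0\}\cup\{0\},\qquad C_*\Psi(r^+)\sim h\bar g .$$

**Corollary.** Let $L=\Delta$ and $\Lambda\to1$. For every $D$ the limit shape is a ball, so $r^-\sim r^+=:r$. Put $c_*=\int U^p\,dx$, which depends only on $d$ and $p$. Then
$$\begin{aligned}
c_*\,r^{2/q+d-2}&\sim h\textstyle\int_{\partial D}g\,dS&&\text{(Neumann)},\\
c_*\,r^{2/q+d-2}&\sim h\textstyle\int_{\partial D}g\,\partial_{\mathbf n}E\,dS&&\text{(Dirichlet, }d\ge3),\\
c_*\,r^{2/q}\log r&\sim h\textstyle\int_{\partial D}g\,\partial_{\mathbf n}E\,dS&&\text{(Dirichlet, }d=2).
\end{aligned}$$
Here $E$ is harmonic in $\Omega$ and vanishes on $\partial D$, with $E\to1$ if $d\ge3$ and $E\sim\log|x|$ if $d=2$.

We claim no limit shape for outward drift with nonconstant Dirichlet data, and no rates for weak drifts that violate (3).

## 3. General tools

We use the maximum principle, Hopf's lemma, and the $W^{2,r}$ and Schauder estimates. We also use the Krylov–Safonov Harnack inequality [GT, Ch. 9]: a nonnegative solution of $Lz=Vz$ in a ball $B_{2\ell}$ satisfies $\sup_{B_\ell}z\le C\inf_{B_\ell}z$. The constant depends only on $d$, the ellipticity bounds, $\ell\|b\|_\infty$ and $\ell^2\|V\|_\infty$.

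Where a subsolution of (1) exceeds a nonnegative supersolution, their difference is strictly $L$-subharmonic. So comparison holds on bounded domains, and a subsolution need only be $C^2$ where it is positive. Comparing with $w_{h,n}$ shows that $w_h$ lies below every nonnegative supersolution on $\{|x|\ge r\}$ that dominates it on $|x|=r$.

Throughout, $R\ge1$ is large enough that $\bar D\subset B_{R/2}$.

**Proof of Theorem 1.** Zero is a subsolution. In the Dirichlet case $h\max g$ is a supersolution. In the Neumann case, take $0\le\varphi\in C_c^\infty(\bar\Omega)$ with $\mathcal B\varphi=g$, and choose $C$ with $L\varphi\le C^p\Lambda$. Then $h\varphi+Ch^{1/p}$ is a supersolution.

Hence the $w_{h,n}$ exist and increase to a solution $w_h\in C^2(\bar\Omega)$. Its maximum is attained on $\partial D$, and $M\le Ch^{1/p}$ for $h\ge1$.

Let $H_n$ solve $LH_n=0$ in $\Omega_n$, with $\mathcal BH_n=g$ and $H_n=0$ on $\partial B_n$. It is positive on $\bar\Omega\cap B_n$. Since $w_{h,n}\le hH_n$, we have $L(w_{h,n}/h)=O(h^{-q})$, so $w_{h,n}/h\to H_n$ uniformly. Therefore $w_h\ge c_Rh$ on $\bar\Omega_R$. This gives $M\ge ch$ and finishes the Dirichlet case.

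Now $w_h/M\le1$, $L(w_h/M)\to0$ locally uniformly, and $h/M$ is bounded. So every sequence $h\to\infty$ has a subsequence along which $w_h/M\to H$ in $C^1_{\rm loc}(\bar\Omega)$, where
$$LH=0,\qquad 0\le H\le1,\qquad \max_{\partial D}H=1.$$
In the Neumann case also $\partial_{\mathbf n}H\le0$. The strong maximum principle and Hopf's lemma then give $H>0$ on $\bar\Omega$. This proves $u_h\ge c_RM$ on $\bar\Omega_R$. The last assertion follows by comparing boundary values. ∎

**Lemma 5.** Suppose there is $Z\ge0$ with $Z\to\infty$ and $LZ\le0$ for $|x|\ge R$. Then $w_h/M\to1$ locally uniformly on $\bar\Omega$ in the Neumann case, and in the Dirichlet case with constant $g$.

*Proof.* Let $H$ be a limit as above. Apply the minimum principle to $H+\epsilon Z$ on $|x|\ge R$ and let $\epsilon\to0$. This shows that $H$ attains its infimum on $\bar\Omega_R$. If $H$ were nonconstant, it would do so at a point of $\partial D$ where $H<1$ and $\partial_{\mathbf n}H>0$. Either boundary condition excludes this. ∎

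The next lemma is classical; see [D].

**Lemma 6.** Let $w\ge0$ solve $Lw=\Lambda w^p$ in $B_\ell(x_0)$, where $|a|+\ell|b|\le C$ and $\Lambda\ge\lambda>0$. There is $c_0=c_0(C,d,p)>0$ such that $w\le(c_0\lambda\ell^2)^{1/q}$ implies $w(x_0)=0$.

*Proof.* The function $V=(c_0\lambda|x-x_0|^2)^{1/q}$ satisfies $LV\le C'c_0\lambda V^p$. For small $c_0$ it is a supersolution, so $w\le V$. ∎

**Lemma 7.** A pair $(\mu,\sigma)$ satisfying (2) exists. For any such pair, $\mu$ has unbounded support, and whenever $P_h$ is bounded,
$$h\bar g=\int\Lambda w_h^p\,d\mu. \tag{5}$$

*Proof.* Fix $x_n$ with $|x_n|=n-1$. Solve $-Lz=f$ in $\Omega_n$, with $\mathcal Bz=f_0$ and $z=0$ on $\partial B_n$. The value $z(x_n)$ is a positive linear functional of $(f,f_0)$. It therefore equals $\int f\,d\mu_n+\int f_0\,d\sigma_n$ for positive measures, with $\sigma_n\ne0$. Divide both measures by the mass of $\sigma_n$. They then satisfy (2) for $\varphi$ supported in $B_{n-1}$.

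Fix $N$. Since $0\notin\bar\Omega$, for large $l$ the function $\varphi=(N^2-|x|^2)_+^l$ has $L\varphi>0$ on $\bar\Omega\cap B_N$. Testing with it bounds $\mu_n(\bar\Omega_{N-1})$ uniformly in $n$. A subsequential vague limit gives (2).

If $\mu$ had bounded support, testing with a cutoff of $H_n$ for large $n$ would give $\bar g=0$. Finally, (5) is (2) with $\varphi=w_h$. ∎

## 4. Outward drift

Our barriers are functions of an approximate $\Lambda$-weighted hitting time. The connection between dead cores and exit times goes back to [P88].

**Lemma 8.** Let $T\ge0$ be smooth on $|x|\ge R$, with $T\to\infty$.

(i) If $-LT\ge\Lambda$ and $w_h\ge M_0>0$ on $|x|=R$, then $w_h^q\ge M_0^q-qT$.

(ii) Suppose $-LT\le\Lambda$ and $\Gamma(T)=o(\Lambda T)$. For each $\epsilon>0$ and all large $h$, we have $w_h=0$ wherever $qT\ge(1+\epsilon)M^q$.

*Proof.* (i) The function $\phi(t)=(M_0^q-qt)_+^{1/q}$ is convex and satisfies $\phi'=-\phi^p$. So $\phi(T)$ is a subsolution with bounded support.

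(ii) For small $\eta>0$ put
$$f(z)=(1-\eta)z^{(1+p)/2}(z+\eta)^{-q/2}.$$
Then $f\le(1-\eta)z^p$ and $0\le ff'\le f^2/z\le\eta^{-q}z^p$. Let $\phi'=-f(\phi)$ with $\phi(0)=1+\eta$. This function reaches zero at $t_\eta=\int_0^{1+\eta}dz/f(z)$, and its extension by zero is $C^2$. By dominated convergence, $t_\eta\to1/q$ as $\eta\to0$. Fix $\eta$ with $qt_\eta\le1+\epsilon$.

The function $W=M\phi(T/M^q)$ satisfies
$$LW\le\big[(1-\eta)\Lambda+\eta^{-q}M^{-q}\Gamma(T)\big]W^p.$$
On its support $T\le t_\eta M^q$, so $\Gamma(T)/\Lambda=o(M^q)$ uniformly there. For large $h$, therefore, $W$ is a supersolution and $W\ge M$ on $|x|=R$. Hence $w_h\le W$. ∎

**Proof of Theorem 2.** (a) Take $T=|x|^\kappa$ if $\kappa>0$, and $T=\log|x|$ if $\kappa=0$. Since $m>-1$,
$$-LT\asymp|x|^{\kappa-2}\big(x\cdot b+O(1)\big)\asymp\Lambda,\qquad \Gamma(T)=o(\Lambda T).$$
Apply Lemma 8 to large and small multiples of $T$, with $M_0=c_RM$ from Theorem 1.

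If $\kappa<0$, apply part (i) to $C(R^\kappa-|x|^\kappa)+\epsilon\log(|x|/R)$ and let $\epsilon\to0$. This gives $w_h^q\ge(c_RM)^q-qCR^\kappa>0$ for large $h$.

(b) Take $Z=|x|^l$ with $l>\kappa\ge0$, so that $-LZ\ge\Lambda$ for $|x|\ge R$. Let $\chi_N$ be smooth and convex, with $\chi_N'=-1$ on $[0,N]$ and $\chi_N=0$ on $[N+1,\infty)$.

Put $\varphi=\chi_N(Z)$. Outside $B_R$ we have $L\varphi\ge\Lambda\mathbf 1_{\{Z\le N\}}$. On $\bar\Omega_R$, the gradient $\nabla\varphi$ is independent of $N$ for large $N$. So the Neumann form of (2) gives $\int\Lambda\,d\mu<\infty$. By (5), Lemma 5 and dominated convergence,
$$h\bar g/M^p=\int\Lambda(u_h/M)^p\,d\mu\to\int\Lambda\,d\mu.$$

(c) The function $T_\infty$ need not be smooth, so we approximate it. Let $Y_t$ be the flow of $-|x|^2b_\infty/(x\cdot b_\infty)$. It commutes with dilations, and $|Y_t(x)|=e^{-t}|x|$. Put $G=|x|^2\Lambda_\infty/(x\cdot b_\infty)$, which is positive and homogeneous of degree $\kappa$. A time change gives $T_\infty=\int_0^\infty G\circ Y_t\,dt$.

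The functions $T_N=\int_0^NG\circ Y_t\,dt$ are smooth away from $0$ and homogeneous of degree $\kappa$. They satisfy
$$T_N=(1+O(e^{-\kappa N}))T_\infty,\qquad b_\infty\cdot\nabla T_N=\Lambda_\infty\Big(1-\frac{G\circ Y_N}{G}\Big)=(1+O(e^{-\kappa N}))\Lambda_\infty .$$
For fixed $N$, we also have $-LT_N=b_\infty\cdot\nabla T_N+o(\Lambda)$ and $\Gamma(T_N)=o(\Lambda T_N)$.

Given $\epsilon>0$, choose $N$ and then $R$ large. Lemma 8(i) applies to $(1+\epsilon)T_N$, with $M_0=(1-\epsilon)M$ by Lemma 5. Lemma 8(ii) applies to $(1-\epsilon)T_N$. Thus, for large $h$,
$$\{qT_\infty<(1-C\epsilon)M^q\}\subset P_h\subset\{qT_\infty<(1+C\epsilon)M^q\}.$$
Homogeneity of $T_\infty$ finishes the proof. ∎

## 5. Inward drift

We prove Theorem 3 by trapping the free boundary between level sets of a solution of the linear equation.

**Step 1: the linear problem.** Let $\pi$ be the minimal nonnegative solution of $L\pi=0$ with $\pi=1$ on $\partial D$. Put $\psi=|x|^{m+1}$. For large $|x|$ we have $L\psi\asymp\Gamma(\psi)\asymp|x|^{2m}$. So $e^{-t\psi}$ is $L$-superharmonic there for small $t>0$, and $L$-subharmonic for large $t$. Comparison gives
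$$ce^{-C\psi}\le\pi\le Ce^{-c\psi}. \tag{6}$$
By Hopf's lemma, $\mathcal B\pi>0$ for either boundary condition. Hence
$$w_h\le Ch\pi, \tag{7}$$
and $M\asymp h$.

Fix any $N$ so large that $Ch\pi\le h^{-1}$ on $|x|=N\rho$ for large $h$. On $R\le|x|\le N\rho+1$, both $\Lambda$ and $|x|$ are $h^{o(1)}$, uniformly.

**Step 2: barriers.** Let $V=h^{-1}(N\rho+1-|x|)_+^{2/q}$. Since $L|x|\ge0$ for large $|x|$, we have $LV\le Ch^{-q}V^p\le\Lambda V^p$ on $|x|\ge N\rho$. Thus $r^+\le N\rho+1$.

For the lower bound we use a barrier form of an estimate of Grigor'yan and Verbitsky [GV]. Fix $\eta>0$ and put $A=ch\pi$ and $Z=h^\eta/|x|$. Since $-L|x|^{-1}\ge c|x|^{m-2}$ for $|x|\ge R$, we have $-LZ\ge\Lambda Z^p$ on $R\le|x|\le N\rho$ for large $h$.

Let $W=(A^q-Z^q)_+^{1/q}$. This is a convex function of $(A,Z)$ on $0<Z<A$, because it is one-homogeneous and $(1-t^q)^{1/q}$ is convex. So, where $W>0$,
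$$LW\ge-W^pZ^{-p}LZ\ge\Lambda W^p.$$
Also $W=0$ on $|x|=N\rho$, and $W\le w_h$ on $|x|=R$ if $c$ is small. Therefore
$$w_h(x)>0\quad\text{if }R\le|x|\le N\rho\ \text{ and }\ ch\pi(x)>h^\eta. \tag{8}$$
With (6) and $\eta=1/2$, this gives $r^-\ge c\rho$ and proves (a).

**Step 3: logarithmic asymptotics of $\pi$.** We use the logarithmic transformation of Evans and Ishii [EI] and a strict-subsolution argument as in [I]. Put $\varepsilon=1/\log h=\rho^{-m-1}$ and $S_\rho(x)=-\varepsilon\log\pi(\rho x)$. We claim that
$$S_\rho\to S\quad\text{locally uniformly on }\mathbb R^d\setminus\{0\}. \tag{9}$$

With $a_\rho=a(\rho\,\cdot)$ and $b_\rho=\rho^{-m}b(\rho\,\cdot)$, the function $S_\rho$ solves
$$a_\rho\nabla S_\rho\cdot\nabla S_\rho+b_\rho\cdot\nabla S_\rho=\varepsilon\operatorname{tr}(a_\rho\nabla^2S_\rho).$$
Apply Harnack's inequality to $\pi(\rho\,\cdot)$ on balls of radius $\varepsilon$. Locally it gives $|S_\rho(x)-S_\rho(x')|\le C(|x-x'|+\varepsilon)$. Together with (6), this shows that subsequences converge locally uniformly to locally Lipschitz functions $\tilde S$ with $c\psi\le\tilde S\le C\psi$. Each such limit is a viscosity solution of
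$$\mathcal H(x,\nabla\tilde S)=0,\qquad \mathcal H(x,\xi)=a_\infty\xi\cdot\xi+b_\infty\cdot\xi .$$

The integrand defining $S$, including the factor $\frac12$, is the support function of the ellipsoid $\{\xi:\mathcal H(x,\xi)\le0\}$. It lies between $0$ and $C|\gamma|^m|\dot\gamma|$. Hence $S$ is homogeneous of degree $m+1$, is locally Lipschitz away from $0$, and satisfies $\mathcal H(x,\nabla S)\le0$ a.e. Also $\mathcal H(x,\nabla\tilde S)\le0$ a.e. Mollifying $\tilde S$ and integrating along paths gives $\tilde S\le S$.

For the reverse inequality, choose $c_1>0$ so small that $c_1\psi\le\tilde S$ and $\mathcal H(x,c_1\nabla\psi)<0$. For $l>0$ and $0<\eta<1$, put
$$\Sigma=(1-\eta)\min(S,l)+\eta c_1\psi.$$
Since $\mathcal H$ is convex in $\xi$ and $\mathcal H(x,0)=0$, we have $\mathcal H(x,\nabla\Sigma)\le\eta\mathcal H(x,c_1\nabla\psi)<0$ a.e.

The difference $\tilde S-\Sigma$ tends to $0$ at the origin and to $+\infty$ at infinity. Suppose it is negative somewhere. Then on some compact annulus its minimum is strictly below its boundary values. The same holds with $\Sigma$ replaced by a fine mollification $\Sigma'$, and Jensen's inequality gives $\mathcal H(x,\nabla\Sigma')<0$ on the annulus. This contradicts the supersolution property of $\tilde S$.

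So $\Sigma\le\tilde S$. Letting $\eta\to0$ and $l\to\infty$ proves (9).

**Step 4: the shape.** By (9), $\pi(\rho x)=h^{-S(x)+o(1)}$. Take $N$ with $\{S\le1\}\subset B_N$. By (8) with small $\eta$, and by $r^-\ge c\rho$, every compact subset of $\{S<1\}$ eventually lies in $P_h/\rho$.

Near a compact subset of $\{S>1\}$, (7) gives $w_h(\rho x)\le h^{-\eta}$ for some $\eta>0$. Apply Lemma 6 with $\ell=\rho^{-|m|}$. Its threshold is $h^{o(1)}$, so $w_h(\rho x)=0$ on that compact set. Since $r^+\le N\rho+1$, part (b) follows. ∎

## 6. Weak drift

**Lemma 9.** There is exactly one $\alpha$ for which (4) holds.

*Proof.* For real $z$, consider the elliptic operator $\phi\mapsto|x|^{2-z}L_\infty(|x|^z\phi)$ on the unit sphere. Its principal eigenvalue $\lambda(z)$ is algebraically simple. So $\lambda(z)$ and the positive eigenfunction $\phi_z$ of mean one are analytic in $z$. We have $\lambda(0)=0$ and $\phi_0=1$. Evaluating at a minimum of $\phi_z$ gives $\lambda(z)\ge cz^2-C|z|$.

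Put $y_z=\log|x|+z^{-1}\log\phi_z$, extended analytically to $z=0$. Then
$$L_\infty y_z+z\Gamma_\infty(y_z)=|x|^{-2}\lambda(z)/z.$$
The continuous function $\lambda(z)/z$ changes sign, so it vanishes at some $z=-\alpha$.

If $(y_1,\alpha_1)$ and $(y_2,\alpha_2)$ both solve (4), evaluate at a maximum of the zero-homogeneous function $y_1-y_2$. The gradients there are equal and nonzero, so $\alpha_1\le\alpha_2$. Symmetry gives equality. ∎

We now prove Theorem 4. The use of Harnack's inequality on spheres is standard for operators of this Fuchsian type; see [Pi].

### Step 1: barriers

Since $x\cdot\nabla y=1$, we have $\Gamma(y)\asymp|x|^{-2}$. By (3),
$$Ly=(\alpha+O(e^{-\delta y}))\Gamma(y). \tag{10}$$
Choose $0<\eta<\delta$ with $\eta\ne-\alpha$. For $\tilde y=y\pm e^{-\eta y}$,
$$L\tilde y-\alpha\Gamma(\tilde y)=\big(\pm\eta(\alpha+\eta)+o(1)\big)e^{-\eta y}\Gamma(y).$$
So we can label these two functions $y_+,y_-$ in such a way that, for $|x|\ge R$,
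$$Ly_+\ge\alpha\Gamma(y_+),\qquad Ly_-\le\alpha\Gamma(y_-).$$

For $t\le0$ put $\Phi(t)=I_\alpha(e^{-t})$, and consider the equation
$$F(t)=\int_t^0\Phi(t-z)e^{kz}F(z)^p\,dz .$$
For $t\le z\le0$ we have $\Phi(t-z)\le e^{\alpha^+z}\Phi(t)$, with asymptotic equality as $t\to-\infty$. Also $\int_{-\infty}^0e^{(k+\alpha^+)z}\Phi(z)^pdz<\infty$, because $k+q\alpha^+>0$.

Hence $C\Phi$ is a supersolution of the integral equation for large $C$. For small $c$, the function $c|t|^{2/q}\mathbf 1_{[-1,0]}$ is a subsolution. Monotone iteration gives a solution $F$ that is positive for $t<0$. Extended by zero, it is $C^2$ on $\mathbb R$ and satisfies
$$F'\le0,\qquad F''+\alpha F'=e^{kt}F^p,\qquad \lim_{t\to-\infty}F(t)/\Phi(t)=c_F\in(0,\infty).$$
The limit follows from dominated convergence.

Choose constants $\lambda_\pm>0$ with $\lambda_+e^{ky_+}\Gamma(y_+)\le\Lambda\le\lambda_-e^{ky_-}\Gamma(y_-)$ on $|x|\ge R$. For $\tau>0$ set
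$$W_\tau^\pm=\lambda_\pm^{1/q}\tau^sF(y_\pm-\log\tau).$$
On $|x|\ge R$, the function $W^+_\tau$ is a supersolution and $W^-_\tau$ is a subsolution. For some $C_0$, both are positive when $|x|<\tau/C_0$ and vanish when $|x|>C_0\tau$.

### Step 2: two-sided bounds

Since $s+\alpha^+>0$, we have $W_\tau^+\to\infty$ on $|x|=R$ as $\tau\to\infty$. So $P_h$ is bounded. Write $\rho=r^+$; by Theorem 1, $\rho\to\infty$.

Put $J(t)=1+I_\alpha(\max(t,1))$. For $t\ge1$,
$$ct^{\alpha^+}\le J(t)\le Ct^{\alpha^+}(1+\log t).$$

Let $R\le r\le\rho$. We cannot have $w_h\ge W^-_{2C_0\rho}$ on the whole sphere $|x|=r$, since comparison would give $r^+\ge2\rho$. Likewise, for $r\le\rho/2$ we cannot have $w_h\le W^+_{\rho/(2C_0)}$ on the whole sphere. Consequently
$$\min_{|x|=r}w_h\le C\rho^sJ(\rho/r),\qquad \max_{|x|=r}w_h\ge c\rho^sJ(\rho/r),$$
the second inequality holding when $r/\rho$ is small.

On $r/2<|x|<2r$, the function $z=w_h+r^s$ solves $Lz=Vz$ with $0\le V\le\Lambda r^{-sq}\le Cr^{-2}$. By Harnack's inequality its maximum and minimum on $|x|=r$ are comparable. Moreover $r^s\le C(r/\rho)^{s+\alpha^+}\rho^sJ(\rho/r)$. So for some $\epsilon_0>0$,
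$$\begin{aligned}w_h&\le C\rho^sJ(\rho/|x|)&&\text{for }R\le|x|\le\rho,\\ w_h&\ge c\rho^sJ(\rho/|x|)&&\text{for }R\le|x|\le\epsilon_0\rho.\end{aligned} \tag{11}$$
With Theorem 1 this gives $r^-\ge\epsilon_0\rho$ and $M\asymp\rho^sJ(\rho)$.

### Step 3: the growth of $\mu$, and part (a)

Fix a large $t_0$. Let $\nu$ be the image of the measure $\Gamma(y)\mu$ under $y$, restricted to $(t_0,\infty)$. For $\zeta\in C_c^\infty(t_0,\infty)$, test (2) with $\varphi(x)=\int_{y(x)}^\infty\zeta$, which is constant near $\partial D$. By (10),
$$-\int\big(\zeta'+(\alpha+e_0)\zeta\big)\,d\nu=\iota\int\zeta\,dt.$$
Here $e_0(t)=O(e^{-\delta t})$ is measurable, $\iota=0$ in the Neumann case, and $\iota=1$ in the Dirichlet case.

So $\nu$ has a locally Lipschitz density $\omega\ge0$ with $\omega'=(\alpha+e_0)\omega+\iota$. By Lemma 7, $\omega\not\equiv0$. Since $e_0$ is integrable, solving this equation gives, for some $c_1>0$,
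$$\omega(t)\sim c_1e^{\alpha t}\quad\text{(Neumann)},\qquad \omega(t)\sim c_1I_\alpha(e^t)\quad\text{(Dirichlet)}. \tag{12}$$

Put $\beta=\alpha$ in the Neumann case and $\beta=\alpha^+$ in the Dirichlet case. Then $\omega(t+t')/\omega(t')\to e^{\beta t}$ as $t'\to\infty$. For $t\le0$ this ratio is at most $Ce^{\beta t}$. The shells $A_r=\{r/e\le e^y<r\}$ satisfy
$$\int_{A_r}\Lambda\,d\mu\asymp r^k\omega(\log r). \tag{13}$$

*Case I: Dirichlet, or Neumann with $\alpha+k>0$.* Here $\theta:=k+\beta-p\alpha^+>0$. By (11), (13) and $ps+k=s$, a shell $A_r$ with $r\le C\rho$ contributes to (5) at most
$$C\rho^s\omega(\log\rho)\,(r/\rho)^\theta\big(1+|\log(\rho/r)|\big). \tag{14}$$
A fixed bounded set contributes $O(M^p)=o(\rho^s\omega(\log\rho))$. A shell with $r$ a small fixed multiple of $\rho$ contributes at least $c\rho^s\omega(\log\rho)$. Summing gives $h\asymp\rho^s\omega(\log\rho)\asymp\Psi(\rho)$.

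*Case II: Neumann with $\alpha+k\le0$.* The assumption $k+q\alpha^+>0$ forces $\alpha<0<k$, so $J\asymp1$. Now (5) and (11)–(13) give $h\asymp\rho^{ps}I_{\alpha+k}(\rho)$.

This proves (a). From now on assume $\Lambda\sim\Lambda_\infty$.

### Step 4: the limit profile

By (11) and $W^{2,r}$ estimates, subsequences of $U_h=\rho^{-s}w_h(\rho\,\cdot)$ converge locally uniformly on $\mathbb R^d\setminus\{0\}$. Any limit $U$ solves $L_\infty U=\Lambda_\infty U^p$ and vanishes outside $B_1$. If it vanished near the unit sphere, Lemma 6 would make $U_h$ vanish near that sphere too, contradicting $\rho=r^+$. So the support of $U$ has outer radius exactly $1$.

To prove uniqueness, let $U$ be any solution with outer radius $1$. The proof of (11) applies to $L_\infty$, with $y_\pm=y$ and with no lower restriction on $r$. It gives $U\asymp\Phi(y)$ near $0$. Let
$$\ell=\liminf_{x\to0}U/\Phi(y)\in(0,\infty).$$
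We show that this is a limit.

Take $x_i\to0$ realizing $\ell$, and put $r_i=e^{y(x_i)}$ and $V_i=U(r_i\,\cdot)/\Phi(\log r_i)$. The $V_i$ are locally bounded, and $L_\infty V_i=O(r_i^{k+q\alpha^+})\to0$ locally uniformly. A subsequential limit $V$ is $L_\infty$-harmonic and satisfies $V\ge\ell e^{-\alpha^+y}$, with equality at a point of $\{y=0\}$. Since $e^{-\alpha^+y}$ is also $L_\infty$-harmonic, the strong maximum principle gives equality everywhere. Thus $U/\Phi(y)\to\ell$ uniformly on the spheres $|x|=r_i$.

At the origin, $W_\tau^+/\Phi(y)\to c_F\lambda_+^{1/q}\tau^{s+\alpha^+}$. Choose $\tau$ so that this limit equals any given $\ell'>\ell$. Comparison outside the spheres $|x|=r_i$ gives $U\le W_\tau^+$. Hence $U/\Phi(y)$ has the limit $\ell(U):=\ell$.

The dilations $U^\tau=\tau^sU(\cdot/\tau)$ are solutions, with $\ell(U^\tau)=\tau^{s+\alpha^+}\ell(U)$. Given a second solution $\tilde U$ with outer radius $1$, choose $\tau_0$ with $\ell(U^{\tau_0})=\ell(\tilde U)$. Comparison outside small spheres gives $U^\tau\le\tilde U\le U^{\tau'}$ for $\tau<\tau_0<\tau'$. So $\tilde U=U^{\tau_0}$, and the outer radii force $\tau_0=1$.

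Thus $U$ is unique and $U_h\to U$. Together with $r^-\ge\epsilon_0\rho$, this shows that compact subsets of $K=\{U>0\}\cup\{0\}$ eventually lie in $P_h/\rho$. Lemma 6 shows that $U_h$ eventually vanishes outside any neighbourhood of $\bar K$. Hence $P_h/\rho\to K$.

### Step 5: the constant

Put $\mu_\tau(E)=\mu(\tau E)/(\tau^2\omega(\log\tau))$. By Step 3 these measures are locally bounded on $\mathbb R^d\setminus\{0\}$ as $\tau\to\infty$. By (2), (3) and (12), every vague limit $\mu_\infty$ has two properties:

- $L_\infty^*\mu_\infty=0$;
- the image of $\Gamma_\infty(y)\mu_\infty$ under $y$ is $e^{\beta t}dt$.

Only one nonnegative measure has both properties. Indeed, $L_\infty^*$ has smooth homogeneous coefficients. By elliptic regularity and Harnack's inequality, any such measure has a smooth density comparable to $|x|^{\beta+2-d}$, with constants independent of the measure. Given two of them, $\mu'$ and $\mu''$, let $t\le1$ be maximal with $\mu'\ge t\mu''$. If $t<1$, then $(\mu'-t\mu'')/(1-t)$ also has both properties, so it dominates $c\mu''$. This contradicts maximality. So $t=1$, and by symmetry $\mu'=\mu''$. Therefore $\mu_\tau\to\mu_\infty$.

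*Case I.* By (5),
$$\frac{h\bar g}{\rho^s\omega(\log\rho)}=\int\rho^j\Lambda(\rho x)\,U_h^p\,d\mu_\rho\longrightarrow\int\Lambda_\infty U^p\,d\mu_\infty\in(0,\infty). \tag{15}$$
The passage to the limit is justified because, by (14), small neighbourhoods of the origin contribute uniformly little. With (12), this gives $h\bar g\sim C_*\Psi(\rho)$.

*Case II.* Here $\alpha<0$, so $U$ has a finite positive limit $U(0)$ at the origin. Since $0<k/2<-\alpha$, the function $Z=e^{ky_-/2}$ satisfies $-LZ\ge c|x|^{k/2-2}$ for $|x|\ge R$. In particular, Lemma 5 applies.

Put $z=1-u_h/M\in[0,1]$. Since $M\asymp\rho^s$, on $R\le|x|\le\rho$ we have
$$-Lz\le C\rho^{-k}|x|^{k-2}\le C\rho^{-k/2}|x|^{k/2-2}.$$
Comparison with $\max_{\bar\Omega_R}z+C\rho^{-k/2}Z$ gives
$$0\le1-u_h/M\le o(1)+C(|x|/\rho)^{k/2}. \tag{16}$$
Evaluate at $|x|=\epsilon\rho$, let $h\to\infty$, and then let $\epsilon\to0$. This shows $M\sim U(0)\rho^s$.

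If $\alpha+k<0$, then $\int\Lambda\,d\mu<\infty$ by (13). So (5) and (16) give $h\bar g\sim M^p\int\Lambda\,d\mu$.

If $\alpha+k=0$, then (12) and $\mu_\tau\to\mu_\infty$ show that $\int_{A_\tau}\Lambda\,d\mu$ tends to a constant $c_2>0$. For fixed $\epsilon$, the set $\{|x|\le\epsilon\rho\}$ therefore has $\Lambda\mu$-mass asymptotic to $c_2\log\rho$, while $\{\epsilon\rho<|x|\le\rho\}$ has bounded mass. So (5) and (16) give $h\bar g\sim c_2M^p\log\rho$.

In both subcases $h\bar g\sim C_*\Psi(\rho)$. This proves Theorem 4. ∎

**Proof of the Corollary.** Here $y=\log|x|$, $\alpha=d-2$ and $k=2$. By uniqueness $U=F(\log|x|)$, so $K=B_1$. By Green's formula, (2) holds for a multiple of $(dx,dS)$ in the Neumann case, and of $(E\,dx,\ \partial_{\mathbf n}E\,dS)$ in the Dirichlet case. Substitute these pairs in (15). ∎

## 7. Corrections to the rates in [P]

Our theorems contradict some statements of [P]. For the two entries marked (†) we also give short independent checks.

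**Outward drift, Neumann data.** For $m>-1$ and $m+j<0$, the exponent is $q/(p(1-m-j))$, not $q/(p-m-j)$ as in [P, Theorem 3(ii)].

For example, take $u''-u'=ru^p$, so $m=0$ and $j=-1$. Integration gives
$$h=\int_R^\infty e^{R-r}ru^p\,dr\le Cu(R)^p.$$
The Dirichlet estimate in that same theorem then forces a radius of at least $ch^{q/(2p)}$. This exceeds the stated order $h^{q/(1+p)}$.

**Drift $-B_0/r$, Dirichlet data.** The order $h^{q/2}$ in [P, Theorems 5 and 6] holds only for $B_0<A_0$. For $B_0=A_0$ the order is $(h/\log h)^{q/2}$. For $B_0>A_0$ it equals the Neumann order.

For example, if $\Delta v=v^p$ in $\mathbb R^3$ with $v$ radial, then $z=rv$ solves $z''=r^qz^p$. For this equation [P, Theorem 3] itself gives $h^{q/(2+q)}$, in agreement with our Corollary.

**Borderline cases.** For outward drift with $m>-1$ and $m+j=1$, Theorem 2 shows that the free boundary persists for large $h$, contrary to [P, Theorem 2(ii)]. For the outward drift $B=B_0/r$ with $A=A_0$, we have $\alpha=-1-B_0/A_0$. Theorem 4 then shows that the Neumann exponent can depend on $B_0$, so the hypothesis $0\le B=O(1/r)$ of [P, Theorem 3] does not determine it.
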